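# Blurry Bunching, Noisy Notching

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper studies what kinks and notches identify when bunching is diffuse. Observed log income equals intended log income plus an independent friction error of unknown distribution. Elasticities differ across agents, and some agents ignore the threshold. We show that one covariate that shifts log ability, through an unknown function and over an arbitrarily short range, is enough to remove the frictions. At a kink, the distribution of frictions, the bunching mass, and the frictionless distribution of income are point identified with no restriction on the distribution of frictions. At a notch, the same holds under a mild tail condition if frictions are symmetric, or downward and unimodal; a zero mean is not enough. When the shift ranges over the real line, a kink identifies the mean elasticity, and a single notch identifies the entire joint distribution of ability and elasticity among responsive agents. With a linear shift, we estimate the bunching mass and the friction distribution at a kink, and a common elasticity at a notch, at the parametric rate.

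## 1 Introduction

Bunching methods infer responses to incentives from the way agents gather at a change in the slope (kink) or intercept (notch) of a schedule (Saez, 2010; Chetty et al., 2011; Kleven and Waseem, 2013). The theory behind these methods predicts a mass point at the threshold and an empty interval above a notch. Most data show neither. The mass point is spread into a hump, and the interval is partly filled. Agents miss their targets, some do not respond at all, and those who respond do so by different amounts.

Bertanha, McCallum, and Seegert (2023), henceforth BMS, study identification when none of these complications is present. They show that a notch identifies a common elasticity and that covariates deliver semi-parametric identification at a kink. To apply their methods, they first filter the data, assuming that frictions have known support and that the income distribution is locally polynomial. They leave a general theory of deconvolution for bunching as an open problem. The difficulty is that the data are the convolution of two distributions and the researcher knows neither.

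This paper solves that problem for additive, independent frictions. Our main assumption is that some covariate shifts the location of log ability, as in the Gaussian Tobit model of BMS. We drop normality, linearity of the shift, and the common elasticity. We make three contributions.

Our first contribution is to identify the frictions. As the covariate changes, every income moves at the same speed, except the incomes of agents who are held at the threshold or who jump away from it. Subtracting the common movement isolates these agents. At a kink, they all intend to earn the same amount, so their observed distribution is the distribution of frictions. We prove that the unknown speed is identified as well. The kink result requires no bunching window and no condition on the support, symmetry, moments, or characteristic function of the error. For a notch, we give three alternative sufficient conditions and show that identification can fail without them. For a kink, we also give conditions under which three groups can replace a continuous covariate.

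Our second contribution is to identify heterogeneous elasticities. An agent who leaves a notch jumps by an amount that reveals the agent's elasticity. We recover the distribution of these jumps from cross-sectional data, although no jump is ever observed. With enough variation in the covariate, one notch identifies the share of unresponsive agents and the joint distribution of ability and elasticity among the rest. That distribution determines their response to any other tax schedule. With the same variation, a kink identifies the mean elasticity. For a common elasticity at a kink, we find exactly how much variation point identification requires.

Our third contribution concerns estimation. Without covariates, a mass point hidden by Gaussian noise can be estimated only at a logarithmic rate, even if the noise distribution is known (Gugushvili et al., 2011). With a linear shift, we estimate the bunching mass and the unknown friction distribution at a kink, and a common elasticity at a notch, at rate $\sqrt n$. The estimators use no bandwidth and no Fourier inversion.

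Blomquist et al. (2021) prove that one kink does not identify the elasticity and show that variation in budget sets can. Saez (2003) and Coles et al. (2022) use variation in the position of thresholds empirically. Among formal treatments of diffuse bunching, Song (2024) excludes a window and assumes an analytic counterfactual density, Goff (2026) bounds an average of heterogeneous responses under bounded errors, and Anagol et al. (2024) estimate a one-parameter model of frictions. Huang (2026) derives minimax rates for small kinks without frictions. BMS report work in progress on deconvolution by Cattaneo et al. (2018), which we have not seen. To our knowledge, no earlier result point identifies an unrestricted friction distribution from a kink, or the joint distribution of ability and elasticity from a notch.

Outside the bunching literature, the closest work is by Lewbel and Linton (2002), who differentiate conditional moments to identify a nonparametric censored regression without measurement error. Our Lemma 1 extends that idea. Stapleton and Young (1984) add measurement error to the normal Tobit model, and Hausman et al. (2021) identify uncensored linear quantile regressions with error in the outcome. We credit other tools where we use them.

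Section 2 presents the model. Section 3 examines identification without covariates. Section 4 contains the main results, Section 5 turns to estimation, and Section 6 concludes. Appendix A has the proofs.

## 2 Utility Maximization with Frictions

### 2.1 Model Setup

We measure income $Y$ in units of the threshold. An agent with ability $N^*$ and elasticity $\varepsilon>0$ solves

$$\max_{C,Y}\; C-\frac{N^*}{1+1/\varepsilon}\left(\frac{Y}{N^*}\right)^{1+1/\varepsilon}\tag{1}$$

subject to

$$C=I_0+(1-\tau_0)\min\{Y,1\}+\mathbb I\{Y>1\}\left[(1-\tau_1)(Y-1)-\Delta\right].\tag{2}$$

The schedule is known. It has a kink if $\Delta=0$ and $\tau_0<\tau_1<1$, and a notch if $\Delta>0$ and $\tau_0\le\tau_1<1$. Let $y=\log Y$, $n^*=\log N^*$, and $s_j=\log(1-\tau_j)$.

There are two types of frictions. First, an agent is either responsive ($R=1$) or inert ($R=0$). Inert agents ignore the threshold and choose $y=n^*+\varepsilon s_0$. Second, realized income differs from intended income by an error $\eta$ with unknown distribution $\nu$. The researcher observes $(\tilde y,X)$, where

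$$\tilde y=y+\eta,\qquad n^*=m(X)+U,\tag{3}$$

and the function $m$ is unknown. Define $w=U+\varepsilon s_0$, so that $m(X)+w$ is intended log income in the absence of the threshold. Its probability density function (PDF) is $f_w$, and its cumulative distribution function (CDF) is $F_w$.

**Assumption 1.**

(i) $X$, $(U,\varepsilon,R)$, and $\eta$ are mutually independent, and $\mathbb P(R=1)>0$.

(ii) Given $(\varepsilon,R)$, the variable $U$ has a positive PDF $f(u\mid\varepsilon,R)$ that is continuously differentiable in $u$. Both $f$ and $\partial_uf$ are uniformly bounded.

(iii) $\mathbb E[\varepsilon]<\infty$ and $\mathbb E[e^w]<\infty$.

Ability, elasticity, and inertia may be dependent. Part (iii) only asks the elasticity and counterfactual income to have finite means. The whole analysis may be conditioned on other covariates, so only one covariate needs to enter as in Equation 3. Threshold variation is a special case. If the whole schedule is rescaled by an exogenous factor, as under bracket creep, then $m(X)$ is minus the log of that factor.

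### 2.2 Model Solution

Let $g$ be the log income at which a responsive agent lands on leaving the threshold. At a kink, $g=0$. At a notch, $g$ solves the indifference condition (BMS, Appendix A.1)

$$e^{g}+\varepsilon e^{-g/\varepsilon}=(1+\varepsilon)e^{g_0},\qquad g_0=\log\left(1+\frac{\Delta}{1-\tau_1}\right)>0.\tag{4}$$

The interval $(0,g_0)$ is the dominated region. Equation 4 makes $g$ a smooth increasing function of $\varepsilon$ that maps $(0,\infty)$ onto $(g_0,\infty)$ and has a smooth inverse (Appendix A.1).

Write $v=m(X)$ and $c=g-\varepsilon s_1-U$. The solution of Saez (2010) and Kleven and Waseem (2013) for a responsive agent becomes

$$y=\begin{cases}v+w, & v<-w,\\ 0, & -w\le v\le c,\\ v-c+g, & v>c.\end{cases}\tag{5}$$

As $v$ rises, the agent reaches the threshold at $v=-w$, stays there until $v=c$, and then jumps to $g$.

### 2.3 Bunching as a Flow

Let $\mu_v$ be the distribution of $y$ when $m(X)=v$. The bunching mass $B(v)$ and the exit flow $\lambda_v$ are

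$$B(v)=\mu_v(\{0\}),\qquad \lambda_v(A)=\mathbb E\left[R\,\mathbb I\{g\in A\}\,f(g-\varepsilon s_1-v\mid\varepsilon,1)\right].\tag{6}$$

Thus $\mathbb P(R=1,\ c\in dv,\ g\in du)=\lambda_v(du)\,dv$. Let $q(v)$ be the total mass of $\lambda_v$. Both $B(v)$ and $q(v)$ are positive. For a finite measure or integrable function $\sigma$, we write $\hat\sigma(t)=\int e^{itu}\sigma(du)$.

**Lemma 1.** *Under Assumption 1, for all real $v$ and $t$,*

$$\partial_v\hat\mu_v(t)-it\hat\mu_v(t)=\psi_v(t),\qquad \psi_v(t)\equiv-itB(v)+\int(e^{itu}-1)\,\lambda_v(du).\tag{7}$$

The left-hand side would be zero if the whole distribution moved with $v$. The first term of $\psi_v$ accounts for agents who stay at the threshold. The second accounts for those who jump, and it vanishes at a kink. All other agents drop out, including the inert ones.

Let $\varphi(t\mid x)=\mathbb E[e^{it\tilde y}\mid X=x]=\hat\mu_{m(x)}(t)\hat\nu(t)$, and let a dot denote a derivative in $x$. If $m$ is differentiable, Lemma 1 gives

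$$\partial_x\varphi(t\mid x)-it\,\dot m(x)\,\varphi(t\mid x)=\dot m(x)\,\psi_{m(x)}(t)\,\hat\nu(t).\tag{8}$$

The data reveal $\varphi$. The identification problem is to separate $\dot m$, $\psi$, and $\hat\nu$.

## 3 Identification Without Covariates

This section sets $m=0$ and asks what the distribution of $\tilde y$ alone reveals.

### 3.1 Identification from a Hidden Gap

BMS read a common elasticity off the end of the empty interval above a notch. Frictions fill that interval, but its end can still be located if they are symmetric.

**Theorem 1.** *Suppose that Assumption 1 holds, the threshold is a notch, and all agents have the same elasticity. If $\nu$ is symmetric about zero and $\hat\nu$ does not vanish on any interval, then the distribution of $\tilde y$ identifies $\varepsilon$.*

As in Delaigle and Hall (2016), we use the fact that symmetric noise leaves the phase of a characteristic function unchanged up to sign. The phase need not determine the distribution of $y$. Because of the mass point at zero, it does determine where the PDF jumps.

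### 3.2 Lack of Identification of the Bunching Mass

At a kink, even a one-parameter family of frictions leaves the bunching mass unidentified. Let $\nu$ be Laplace with scale $\sigma<1$. For $\theta\in(0,1)$,

$$\frac{1}{1+\sigma^2t^2}=\left[\theta+\frac{1-\theta}{1+\sigma^2t^2}\right]\frac{1}{1+\theta\sigma^2t^2}.$$

The same data therefore arise from Laplace frictions with scale $\sigma\sqrt\theta$ and the frictionless distribution $\theta\mu_0+(1-\theta)\mu_0*\nu$, whose bunching mass is $\theta B(0)$. By the argument of Blomquist et al. (2021), this distribution is in turn compatible with any positive elasticity.

## 4 Solutions

### 4.1 Identification of Frictions with One Covariate

**Assumption 2.** $X$ takes values in an open interval $\mathcal X$ and has a positive PDF there. The function $m$ is twice continuously differentiable, $\dot m$ is never zero, and $m(x_0)=0$ at a given $x_0\in\mathcal X$.

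The last condition is a normalization. The interval $\mathcal X$ may be arbitrarily short. The next assumption is needed only for notches.

**Assumption 3.**

(i) Either $m$ is known, or there is no half-line $(-\infty,u_0)$ on which $f_w$ is an exponential polynomial, that is, a finite sum of terms $au^je^{bu}$ with $a,b\in\mathbb C$ and $j\in\{0,1,\ldots\}$.

(ii) The researcher maintains one of the following restrictions:

- (a) $\eta$ is symmetric about zero;
- (b) $\eta\le0$, and its CDF is convex on $(-\infty,0)$;
- (c) no agent is inert, and $m(\mathcal X)=\mathbb R$.

Part (i) excludes a knife-edge case. It holds for every PDF that is real-analytic on $\mathbb R$, such as the normal or the logistic. Restriction (b) describes agents who hit or undershoot their targets, with small misses more frequent than large ones. Restriction (c) leaves $\nu$ free.

**Theorem 2.** *Suppose that Assumptions 1 and 2 hold and, if the threshold is a notch, that Assumption 3 holds. Then the distribution of $(\tilde y,X)$ identifies the function $m$, the friction distribution $\nu$, and, for every $v\in m(\mathcal X)$, the frictionless distribution $\mu_v$ and the bunching mass $B(v)$. At a notch, it also identifies $\lambda_v$ for every $v\in m(\mathcal X)$.*

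The proof first identifies $m$. If two different speeds $\dot m(x)$ were compatible with Equation 8, the frictionless PDF below the threshold would have to be an exponential polynomial. At a kink, there could also be no mass above the threshold, which is impossible.

Once $m$ is known, Equation 8 reveals the product $\psi_v\hat\nu$. At a kink, this product is $-itB(v)\hat\nu(t)$, and $\hat\nu(0)=1$ separates the factors. If $\mathbb E[|w|+|\eta|]<\infty$, the solution has a closed form:

$$B(m(x))=1-\frac{\partial_x\mathbb E[\tilde y\mid x]}{\dot m(x)},\qquad B(m(x))\,F_\eta(u)=\mathbb P(\tilde y\le u\mid x)+\frac{\partial_x\mathbb E[(u-\tilde y)_+\mid x]}{\dot m(x)},\tag{9}$$

where $F_\eta$ is the CDF of $\eta$.

At a notch, both factors are infinite-dimensional. Utility maximization separates them, because every jump is upward and clears the dominated region. Under Assumption 3(ii), a Wiener–Hopf argument shows that the ratio of two candidates for $\psi_v$ is a rational function. The dominated region then forces that ratio to be constant.

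Assumption 3(ii) cannot be replaced by a zero-mean condition, even with unlimited variation in a known shift.

**Theorem 3.** *Consider a notch with $\tau_0=\tau_1$, and let $m(x)=x$ on $\mathcal X=\mathbb R$. There are two models that satisfy Assumption 1, have $\mathbb E[\eta]=0$, and generate the same distribution of $(\tilde y,X)$. They differ in the bunching mass at every $v$, in the share of inert agents, and in the distribution of elasticities among responsive agents.*

### 4.2 Identification of Elasticities

At a notch, the pair $(c,g)$ is a known one-to-one function of $(U,\varepsilon)$, and $\lambda_v(du)\,dv$ is its distribution on the event $R=1$. The following result is therefore immediate.

**Corollary 1.** *Assume the conditions of Theorem 2 for a notch. The data identify the share of agents who are responsive and have $c\in m(\mathcal X)$, and the joint distribution of $(U,\varepsilon)$ among them. If $m(\mathcal X)=\mathbb R$, the data identify $\mathbb P(R=1)$ and the joint distribution of $(n^*,\varepsilon)$ among all responsive agents.*

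Any amount of variation in $X$ thus reveals the full distribution of elasticities among agents on the margin of leaving the notch. A kink produces no jumps, so the range of the covariate matters more.

**Corollary 2.** *Assume the conditions of Theorem 2 for a kink, and let $L$ be the length of $m(\mathcal X)$.*

*(i) If $m(\mathcal X)=\mathbb R$, the mean elasticity, with inert agents counted as zero, is identified by $\mathbb E[R\varepsilon]=\int B(v)\,dv/(s_0-s_1)$.*

*(ii) Suppose that all agents are responsive and have the same elasticity. Then $\varepsilon$ is point identified if and only if $\varepsilon(s_0-s_1)\le L$. Otherwise, the identified set is $\left(L/(s_0-s_1),\infty\right)$.*

When the range is too short, Theorem 2 still recovers the frictionless distribution. The researcher may then apply the bounds of BMS or Goff (2026) as if the data had no friction error.

### 4.3 Identification with Three Groups

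Covariates in tax data are often discrete. At a kink, three values can suffice.

**Theorem 4.** *Suppose that Assumption 1 holds, the threshold is a kink, and $X$ takes three values with unknown shifts $v_1<v_2<v_3$, normalized so that $v_2=0$. Assume that*

*(i) $\log B$ is strictly concave on $[v_1,v_3]$;*

*(ii) there is no nonzero integrable function $\sigma$ with compact support such that $\sigma*f_w$ vanishes on a half-line $(-\infty,u_0)$.*

*Then $v_1$, $v_3$, and $\nu$ are identified, and so is $\mu_v$ for every $v\in[v_1,v_3]$. Corollary 2(ii) holds with $L=v_3-v_1$.*

Condition (i) holds if all agents are responsive, $\varepsilon$ is common, and $f_w$ is strictly log-concave. Condition (ii) holds if $f_w$ is real-analytic. Appendix A.6 verifies both claims. In particular, the Gaussian Tobit model of BMS satisfies both conditions, so it remains identified after adding an independent error with any distribution.

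## 5 Estimation

Let $m(x)=\beta(x-x_0)$ with $\beta$ unknown, and let $(\tilde y_i,X_i)$, $i=1,\ldots,n$, be an iid sample. Choose a compact interval $I\subset\mathcal X$ and continuously differentiable PDFs $\omega_1,\ldots,\omega_J$ supported on disjoint subintervals of $I$. We use $J=2$ at a kink and $J=3$ at a notch. All our estimators are built from integrals of the form

$$[\omega,\chi]=\int\omega(x)\,\mathbb E[\chi(\tilde y)\mid X=x]\,dx.$$

We estimate each by $\int\omega(x)\chi(\tilde y_{i(x)})\,dx$, where $X_{i(x)}$ is the observation in $I$ nearest to $x$. This is a version of the ordered-data estimator of Lewbel and Schennach (2007). A subscript $n$ denotes an estimate.

Let $a_j(t)=-[\dot\omega_j,e^{it\,\cdot}]$ and $b_j(t)=it[\omega_j,e^{it\,\cdot}]$. Integrating Equation 8 by parts gives

$$a_j(t)-\beta b_j(t)=\beta\,\hat\nu(t)\int\omega_j(x)\psi_{m(x)}(t)\,dx.\tag{10}$$

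Regress $a_{1,n}$ on $b_{1,n},\ldots,b_{J,n},a_{2,n},\ldots,a_{J,n}$ by least squares in $L^2[-1,1]$, with real coefficients. The coefficient on $b_{1,n}$ is our estimator $\beta_n$.

At a kink, let $\bar B=\int\omega_1(x)B(m(x))\,dx$ be the average bunching mass. Equation 9 implies

$$\bar B=1+\frac{[\dot\omega_1,\mathrm{id}]}{\beta},\qquad \bar B\,F_\eta(u)=[\omega_1,\mathbb I\{\cdot\le u\}]-\frac{[\dot\omega_1,(u-\cdot)_+]}{\beta},\tag{11}$$

where $\mathrm{id}$ is the identity function. Substituting estimates defines $\bar B_n$ and $F_{\eta,n}(u)$.

At a notch with a common elasticity, $a_1-\beta b_1=\beta\bar B\,\hat\nu\,\psi_{\theta,g}$. Here $\psi_{\theta,g}(t)=-it+\theta(e^{itg}-1)$ and $\theta=\int\omega_1(x)q(m(x))\,dx/\bar B$. With symmetric frictions, $\hat\nu$ is real. We therefore choose $(\theta_n,g_n)$ to minimize

$$\int_{-1}^1\Big(\operatorname{Im}\big[(a_{1,n}(t)-\beta_nb_{1,n}(t))\,\psi_{\theta,g}(-t)\big]\Big)^2dt\tag{12}$$

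over a compact subset of $(0,\infty)\times(g_0,\infty)$ that contains the true value. Equation 4 converts $g_n$ into $\varepsilon_n$.

**Theorem 5.** *Suppose that Assumptions 1 and 2 hold with linear $m$, that $\mathbb E[w^2+\eta^2]<\infty$, and that the PDF of $X$ is bounded away from zero on $I$.*

*(i) At a kink, $\beta_n-\beta$, $\bar B_n-\bar B$, and $F_{\eta,n}(u)-F_\eta(u)$, for each $u$, are $O_p(n^{-1/2})$.*

*(ii) At a notch, suppose that $\varepsilon$ is common, $\eta$ is symmetric about zero, and $b_1,b_2,b_3,a_2,a_3$ are linearly independent over $\mathbb R$ on $[-1,1]$. Then $\beta_n-\beta$ and $\varepsilon_n-\varepsilon$ are $O_p(n^{-1/2})$. If $\beta$ is known and replaces $\beta_n$, the rank condition is unnecessary.*

The rank condition involves only observable functions. The rate does not depend on how smooth the frictions are, because no step divides by $\hat\nu$. We do not establish rates for the elasticity at a kink or for the distribution in Corollary 1.

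## 6 Conclusion

A covariate that shifts ability separates agents at a threshold from everyone else. This identifies frictions of unknown distribution at a kink, and both the frictions and the distribution of elasticities at a notch. Neither result extrapolates a counterfactual density or selects a bunching window.

Our results rest on the location model in Equation 3 and on the independence in Assumption 1. They do not cover agents who adjust their targets in anticipation of errors, inertia that changes with the covariate, or extensive margin responses. Equation 8 suggests a way to approach those models, which is to ask how each one changes the flow of agents through the threshold.

## A Appendix

Throughout, a dagger marks a second model that satisfies the maintained assumptions and generates the same data. We write $\Omega=\{z\in\mathbb C:\operatorname{Im}z>-1\}$ and $\mathcal S=\{z:-1<\operatorname{Im}z<0\}$.

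### A.1 The Flow Equation - Proof of Lemma 1 and Preliminary Facts

**The jump size.** Let $\Gamma(g,\varepsilon)$ be the left side of Equation 4 minus the right side. For $g>0$,

$$\partial_g\Gamma=e^g-e^{-g/\varepsilon}>0,\qquad \partial_\varepsilon\Gamma=(1+g/\varepsilon)e^{-g/\varepsilon}-e^{g_0}<0.$$

Also $\Gamma(g_0,\varepsilon)<0<\Gamma(\infty,\varepsilon)$, and $\Gamma(g,\infty)<0<\Gamma(g,0^+)$ for $g>g_0$. The implicit function theorem gives the bijection stated in Section 2.2.

**Proof of Lemma 1.** Condition on $(\varepsilon,R)$. If $R=0$, the characteristic function of $y$ is a multiple of $e^{itv}$, and $\partial_v-it$ maps it to zero. If $R=1$, let $\underline n=-\varepsilon s_0$ and $\overline n=g-\varepsilon s_1$. The characteristic function is

$$\int_{-\infty}^{\underline n-v}e^{it(v+u+\varepsilon s_0)}f(u)\,du+\int_{\underline n-v}^{\overline n-v}f(u)\,du+\int_{\overline n-v}^{\infty}e^{it(v+u+\varepsilon s_1)}f(u)\,du.$$

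Its derivative in $v$ equals $it$ times the first and third integrals, plus the boundary term $(e^{itg}-1)f(\overline n-v)$. This derivative is bounded, so we may average over $(\varepsilon,R)$ to obtain Equation 7. $\square$

We record five facts for later use.

**(F1)** Equation 4 gives $e^g\le(1+\varepsilon)e^{g_0}$, so $\mathbb E[e^g]<\infty$. By Assumption 1(ii) and dominated convergence, $B$ is continuously differentiable, and $\psi_v(z)$ and $\partial_v\psi_v(z)$ are analytic on $\Omega$. The functions $\psi_v(z)+izB(v)$ and $\partial_v\psi_v(z)+izB'(v)$ are bounded on $\Omega$. Since $\psi_v(0)=0$, the function $\psi_v(z)/z$ is also analytic and bounded there.

**(F2)** A function that is analytic on $\mathcal S$, continuous up to the real line, and zero on a real interval vanishes identically, by Schwarz reflection. Since $y\le v+w$ and $\mathbb E[e^w]<\infty$, each $\hat\mu_v$ is analytic on $\mathcal S$ and continuous up to the real line. It is therefore determined by its values near zero, where $\hat\nu\ne0$ automatically. Gassiat et al. (2022) use analytic continuation for the same purpose.

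**(F3)** A meromorphic function on $\mathbb C$ that is bounded by a polynomial outside a disc is rational. A rational function that decays exponentially along a ray is zero.

**(F4)** As $v\to-\infty$, $e^{-itv}\hat\mu_v(t)\to\hat f_w(t)$, because $y-v=w$ once $v<-w$.

**(F5)** Since $B(v)=\mathbb P(R=1,\ -w\le v\le c)$ and $c+w=g+\varepsilon(s_0-s_1)$ is integrable, Fubini's theorem gives

$$\int B(v)\,dv=\mathbb E[R(c+w)],\qquad it\int e^{-itv}B(v)\,dv=\mathbb E[R(e^{itw}-e^{-itc})].$$

**Proof of Equation 9.** At a kink, $y$ is a 1-Lipschitz function of $v$. At each $v$, its derivative is almost surely $\mathbb I\{y\ne0\}$. Also $\mathbb P(\tilde y=u,\ y\ne0\mid v)=0$. Dominated convergence gives $\partial_v\mathbb E[\tilde y\mid v]=1-B(v)$ and

$$\partial_v\mathbb E[(u-\tilde y)_+\mid v]=-\mathbb P(\tilde y\le u,\ y\ne0\mid v)=B(v)F_\eta(u)-\mathbb P(\tilde y\le u\mid v).\qquad\square$$

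### A.2 Identification from a Hidden Gap - Proof of Theorem 1

Write $\mu=B\delta_0+h$, where $\delta_0$ is the unit mass at zero. The function $h$ is bounded and integrable. It is continuous except at $0$ and $g$, and it has a positive jump at $g$.

Multiply $\hat\mu\hat\nu=\hat\mu^\dagger\hat\nu^\dagger$ by the complex conjugate of $\hat\mu^\dagger$. Since $\hat\nu$ and $\hat\nu^\dagger$ are real, $\hat\mu(t)\hat\mu^\dagger(-t)$ is real wherever $\hat\nu(t)\neq0$. By continuity, it is real everywhere. Thus the convolution of $\mu$ with the reflection of $\mu^\dagger$ is symmetric. Its absolutely continuous part has density

$$B^\dagger h(u)+B\,h^\dagger(-u)+\int h(u+u')h^\dagger(u')\,du'.$$

The last term is continuous. The density therefore has exactly one jump on $(0,\infty)$, at $g$, and exactly one on $(-\infty,0)$, at $-g^\dagger$. Symmetry gives $g=g^\dagger$, and hence $\varepsilon=\varepsilon^\dagger$. $\square$

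### A.3 Identification of Frictions - Proof of Theorem 2

We begin with the lemma that uses the dominated region.

**Lemma A.1.** *Let $\psi(z)=-izB+\int(e^{izu}-1)\lambda(du)$, where $B>0$ and $\lambda$ is a nonzero positive measure on $[g_0,\infty)$ with $\int e^u\lambda(du)<\infty$ and $g_0>0$. Let $\psi^\dagger$ have the same form. If $r=\psi/\psi^\dagger$ is rational, or is even on a real neighborhood of zero, then $r$ is constant.*

**Proof.** Write $\psi=p+\hat\lambda$, where $p(z)=-izB-q$ and $q$ is the mass of $\lambda$. The function $r$ is meromorphic on $\Omega$ and bounded there outside a disc. If $r$ is even near zero, it is even on $|\operatorname{Im}z|<1$. The rule $r(z)=r(-z)$ then extends it to $\mathbb C$, and it is rational by (F3).

Since $\lambda$ and $\lambda^\dagger$ are supported on $[g_0,\infty)$,

$$r(i\xi)-\frac{p(i\xi)}{p^\dagger(i\xi)}=O(e^{-g_0\xi})\qquad\text{as }\xi\to+\infty.\tag{A.1}$$

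If $r$ is rational, (F3) gives $r=p/p^\dagger$, so $\hat\lambda\,p^\dagger=\hat\lambda^\dagger p$. At $z=iq/B$ we have $p(z)=0$ and $\hat\lambda(z)>0$. Hence $p^\dagger(z)=0$. The linear polynomials $p$ and $p^\dagger$ have the same root, so $r$ is constant. $\square$

The function $\varphi(t\mid x)$ is continuous in $x$, so the two models share it at every $x\in\mathcal X$.

**Part I: $m=m^\dagger$.**

There is nothing to prove if $m$ is known. Otherwise, suppose that $\kappa=\dot m-\dot m^\dagger$ is nonzero on an open interval. On that interval, define

$$A=\frac{\dot m\,\psi_{m(x)}}{\kappa},\qquad A^\dagger=\frac{\dot m^\dagger\,\psi^\dagger_{m^\dagger(x)}}{\kappa}.$$

Subtracting the two versions of Equation 8 gives

$$it\varphi=A^\dagger\hat\nu^\dagger-A\hat\nu.\tag{A.2}$$

Apply $\partial_x-it\dot m$ to both sides. By Equation 8, the left side becomes $it\kappa A\hat\nu$. Rearranging,

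$$P\hat\nu=Q\hat\nu^\dagger,\qquad P=\partial_xA-iz\dot m^\dagger A,\qquad Q=\partial_xA^\dagger-iz\dot mA^\dagger,\tag{A.3}$$

for real $z$. Now fix $x$, and let $\mu=\mu_{m(x)}$. By (F1), $P$ and $Q$ are analytic on $\Omega$, where

$$P=-\frac{\dot m\dot m^\dagger B}{\kappa}z^2+O(1+|z|),\qquad Q=-\frac{\dot m\dot m^\dagger B^\dagger}{\kappa}z^2+O(1+|z|).$$

The leading coefficients are nonzero. Therefore

$$M=\frac{A^\dagger}{iz}\,\frac PQ-\frac{A}{iz}$$

is meromorphic on $\Omega$ and bounded there outside a disc. Dividing Equation A.2 by $it\hat\nu$ and using Equation A.3 shows that $\hat\mu=M$ on a real interval near zero.

Let $\mu^-$ and $\mu^+$ be the restrictions of $\mu$ to $(-\infty,0)$ and $[0,\infty)$. The function $\hat\mu^+$ is analytic and bounded on $\Omega$. The function $\hat\mu^-$ is analytic and bounded on the lower half-plane, and it tends to zero along the negative imaginary axis. Applying (F2) to $Q(\hat\mu-M)$ gives

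$$\hat\mu^-=M-\hat\mu^+\quad\text{on }\mathcal S.$$

The two sides together define a meromorphic function on $\mathbb C$ that is bounded outside a disc. So $\hat\mu^-$ is rational, vanishes at infinity, and has all its poles in the open upper half-plane. By partial fractions, the density of $\mu^-$, which is $f_w(u-m(x))$, is an exponential polynomial on $u<0$. At a notch, this contradicts Assumption 3(i).

At a kink, $A/z$ and $A^\dagger/z$ do not depend on $z$. Thus $P/Q$ is a ratio of linear polynomials, and $M$ is rational with at most one pole. Since $\mu^-\neq0$, the function $\hat\mu^-$ has a pole in the upper half-plane. This must be the pole of $M$, because $\hat\mu^+$ is analytic there. The rational function $\hat\mu^+=M-\hat\mu^-$ then has no pole anywhere and is bounded, so it is constant. This means that $\mu$ has no mass on $(0,\infty)$, which contradicts Assumption 1(ii).

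Hence $\dot m=\dot m^\dagger$, and the normalization gives $m=m^\dagger$.

**Part II: separating the factors.**

Equation 8 now implies

$$\psi_v(t)\hat\nu(t)=\psi^\dagger_v(t)\hat\nu^\dagger(t)\qquad\text{for all }t\in\mathbb R,\ v\in m(\mathcal X).\tag{A.4}$$

The meromorphic function $r=\psi_v/\psi_v^\dagger$ equals $\hat\nu^\dagger/\hat\nu$ on a real neighborhood of zero. So it does not depend on $v$, and $r(0)=1$. We claim that $r$ is constant. At a kink, this holds because $r=B(v)/B^\dagger(v)$. At a notch, we verify the hypothesis of Lemma A.1 under each restriction in Assumption 3(ii).

*Case (a).* Both $\hat\nu$ and $\hat\nu^\dagger$ are even, so $r$ is even near zero.

*Case (b).* Both $\hat\nu$ and $\hat\nu^\dagger$ are analytic and bounded by one on the lower half-plane, and continuous up to the real line. By (F2), Equation A.4 holds on $\mathcal S$. Thus $\hat\nu^\dagger/\hat\nu$ extends $r$ meromorphically to $\mathbb C$.

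Khinchine's theorem (Feller, 1971, Section V.9) says that a variable satisfying (b) is distributed as $-VT$, with $V$ uniform on $(0,1)$ and $T\ge0$ independent of $V$. For $\operatorname{Im}z\le-1/2$, it follows that

$$\operatorname{Re}\left[iz\hat\nu(z)\right]=\mathbb E\left[\frac{\operatorname{Re}(1-e^{-izT})}{T}\right]\ge\mathbb E\left[\frac{1-e^{-T/2}}{T}\right]>0,$$

where the ratios at $T=0$ are read as limits. So $r=O(|z|)$ on that half-plane. Since $r$ is bounded on $\Omega$ outside a disc, it is rational by (F3).

*Case (c).* Let $p_v(z)=-izB(v)-q(v)$. Equation A.1 holds for each $v$ with the same $r$. By (F3), the rational function $r_0=p_v/p_v^\dagger$ does not depend on $v$. No agent is inert, so $q$ is the PDF of $c$, and (F5) gives

$$\hat f_w(t)=-\int e^{-itv}p_v(t)\,dv=-r_0(t)\int e^{-itv}p^\dagger_v(t)\,dv=r_0(t)\hat f^\dagger_w(t).$$

By (F4), $\hat f_w\hat\nu=\hat f_w^\dagger\hat\nu^\dagger$. Thus $r=r_0$ near zero, and $r$ is rational.

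In every case, $r$ is constant and equal to one, so $\psi_v=\psi_v^\dagger$. The zeros of $\psi_v$ are isolated, so Equation A.4 gives $\nu=\nu^\dagger$. Then $\hat\mu_v=\hat\mu_v^\dagger$ near zero, and $\mu_v=\mu_v^\dagger$ by (F2). In particular, $B(v)=B^\dagger(v)$.

Finally, $\psi_v(t)+itB(v)$ is the transform of $\lambda_v-q(v)\delta_0$. At a notch, $\lambda_v$ has no mass at zero, so this determines $\lambda_v$. $\square$

### A.4 Failure Under a Zero Mean - Proof of Theorem 3

Since $\tau_0=\tau_1$, responsive agents have $w=g-c$. By (F5), every model that satisfies Assumption 1 has

$$\int e^{-itv}\psi_v(t)\,dv=0.\tag{A.5}$$

We describe a population by the sub-density $\lambda(v,u)$ of $(c,g)$ on $\{R=1\}$ and the sub-density $\iota$ of $w$ on $\{R=0\}$. Inert agents are assigned $\varepsilon=1$. Let

$$\ell(u)=\tfrac12\cosh^{-2}u,\qquad k(u)=3e^{-3(u-g_0)}\,\mathbb I\{u>g_0\}.$$

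The PDF $\ell$ satisfies $|\ell'|\le2\ell$ and $\ell(u+h)\le e^{2|h|}\ell(u)$. Choose a smooth function $\chi$ with compact support in $(g_0,\infty)$, such that $\int\chi=1$ and $\int u\chi(u)\,du=0$. For small $\gamma>0$, define the signed measure $\rho=(1-\gamma)\delta_0+\gamma\chi$.

The first model has $\lambda(v,u)=\ell(v)k(u)/2$, $\iota=\ell/2$, and $\nu=\ell*\rho$. The second has $\nu^\dagger=\ell$ and

$$\lambda^\dagger(v,\cdot)=(1-\gamma)\lambda(v,\cdot)+\gamma\left[B(v)\chi'-q(v)\chi+\lambda(v,\cdot)*\chi\right],$$

$$\iota^\dagger(a)=(f_w*\rho)(a)-\int\lambda^\dagger(u-a,u)\,du.$$

*Both models are admissible.* We have $B(v)=\frac12\int k(u)\int_0^u\ell(v+h)\,dh\,du$. Hence $B$ and $|B'|$ are bounded by a multiple of $\ell$, and the same is true of $f_w$ and $|f_w'|$. The functions $|\chi|$, $|\chi'|$, and $|k*\chi|$ are bounded by a multiple of $k$. The bracket and its derivative in $v$ are therefore bounded by a multiple of $\ell(v)k(u)$.

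It follows that $\lambda^\dagger/\lambda$, $\iota^\dagger/\iota$, and $(\ell*\rho)/\ell$ are all $1+O(\gamma)$ uniformly. For small $\gamma$, all densities are positive and Assumption 1(ii) holds. The second population has total mass $\int f_w*\rho=1$. Assumption 1(iii) holds because $e^g$ and $e^w$ are integrable and Equation 4 implies $\varepsilon\le e^g/(e^{g_0}-1)$. Both friction distributions have mean zero.

*They generate the same data.* The bracket has transform $\psi_v\hat\chi$, which is zero at $t=0$. Hence

$$\psi_v^\dagger(t)=\psi_v(t)\hat\rho(t)-it\left[B^\dagger(v)-(1-\gamma)B(v)\right].$$

Applying Equation A.5 to both models shows that the continuous function $B^\dagger-(1-\gamma)B$ has zero Fourier transform. So $B^\dagger=(1-\gamma)B$ and $\psi_v^\dagger=\psi_v\hat\rho$. By construction, $f_w^\dagger=f_w*\rho$. By Lemma 1 and (F4), the functions $e^{-itv}\hat\mu_v^\dagger$ and $e^{-itv}\hat\mu_v\hat\rho$ have the same derivative in $v$ and the same limit at $-\infty$. Thus $\mu_v^\dagger=\mu_v*\rho$, and $\mu^\dagger_v*\nu^\dagger=\mu_v*\nu$ for all $v$.

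*They differ.* The bunching masses are $B$ and $(1-\gamma)B$. The responsive shares are $1/2$ and $(1-\gamma)/2$. The integral of the bracket over $v$ has transform $\hat\chi\int\psi_v\,dv\not\equiv0$, so the distributions of $g$, and hence of $\varepsilon$, differ among responsive agents. $\square$

### A.5 Elasticities at a Kink - Proof of Corollary 2

Part (i) follows from Theorem 2 and (F5) with $g=0$.

For part (ii), let $\delta=\varepsilon(s_0-s_1)$. Then $\mu_v((-\infty,0))=F_w(-v)$ and $\mu_{v'}((-\infty,0])=F_w(\delta-v')$. The function $F_w$ is continuous and strictly increasing. The data therefore identify the sign of $\delta-(v'-v)$ for all $v,v'$ in the closure of $m(\mathcal X)$. This determines $\delta$ if $\delta\le L$, and otherwise reveals that $\delta>L$.

Suppose that $\delta>L$, and let $\underline v<\overline v$ be the endpoints of $m(\mathcal X)$. The data depend on $(F_w,\delta)$ only through $F_w$ on $(-\infty,-\underline v]$ and $F_w(\cdot+\delta)$ on $[-\overline v,\infty)$. For any $\delta^\dagger>L$, keep the first piece of $F_w$ and translate the second by $\delta^\dagger-\delta$. The remaining interval $(-\underline v,\delta^\dagger-\overline v)$ has positive length and must carry the positive mass $F_w(\delta-\overline v)-F_w(-\underline v)$. Fill it so that the resulting PDF is positive and continuously differentiable. This model generates the same data with elasticity $\delta^\dagger/(s_0-s_1)$. $\square$

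### A.6 Three Groups - Proof of Theorem 4

Normalize $v_2^\dagger=0$, without assuming any order for $v_1^\dagger$ and $v_3^\dagger$. Integrating Equation 7 gives, for $j=1,3$,

$$\hat\mu_{v_j}(t)=e^{itv_j}\hat\mu_0(t)-itE_j(t),\qquad E_j(z)=\int_0^{v_j}e^{iz(v_j-v)}B(v)\,dv.\tag{A.6}$$

Each $E_j$ is the transform of a function of constant sign whose support is the segment between $0$ and $v_j$.

**Part I: the shifts.** Near zero, let $r=\hat\nu^\dagger/\hat\nu$. Then $\hat\mu_{v_j}=r\hat\mu^\dagger_{v_j^\dagger}$ for all three groups, so

$$(e^{itv_j}-e^{itv_j^\dagger})\hat\mu_0=it(E_j-rE_j^\dagger),\qquad j=1,3.$$

Eliminating $r$ yields

$$\left[(e^{itv_1}-e^{itv_1^\dagger})E_3^\dagger-(e^{itv_3}-e^{itv_3^\dagger})E_1^\dagger\right]\hat\mu_0=it\,(E_1E_3^\dagger-E_3E_1^\dagger).$$

By (F2), this holds for all real $t$. The bracket is the transform of a bounded function $\sigma$ with compact support, and the equation says that $\sigma*\mu_0$ has compact support. Far enough to the left, $\sigma*\mu_0=\sigma*f_w$. Condition (ii) gives $\sigma=0$, and thus

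$$E_1E_3^\dagger=E_3E_1^\dagger.\tag{A.7}$$

If one of $v_1^\dagger$ and $v_3^\dagger$ were zero, Equation A.7 would make both zero. Then $\mu_{v_1}=\mu_{v_3}$ by (F2), which contradicts $F_w(-v_1)>F_w(-v_3)$.

Supports add under convolution of functions of constant sign. Comparing endpoints in Equation A.7 gives

$$v_1+\min\{0,v_3^\dagger\}=\min\{0,v_1^\dagger\},\qquad \max\{0,v_3^\dagger\}=v_3+\max\{0,v_1^\dagger\}.$$

The first equation implies $v_1^\dagger<0$. The second then gives $v_3^\dagger=v_3$, and the first gives $v_1^\dagger=v_1$.

**Part II: $E_1$ and $E_3$ have no common zero.** This is the continuous analogue of the condition for blind channel identification in Xu et al. (1995). We verify it with an argument of Pólya (1918).

Let $z=t+i\xi$. The function $h(v)=e^{\xi v}B(v)$ is strictly log-concave, so it is strictly monotone on $[v_1,0]$ or on $[0,v_3]$. After a translation and possibly a reflection, it is positive and strictly decreasing on an interval $[0,l]$. For $t\neq0$,

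$$t\int_0^lh(v)\sin(tv)\,dv=h(l)(1-\cos tl)-\int_0^lh'(v)(1-\cos tv)\,dv>0.$$

For $t=0$, we have $\int_0^l h>0$. The corresponding $E_j(z)$ is therefore nonzero.

**Part III: the frictions.** By Part II and Equation A.7, $G=E_3^\dagger/E_3=E_1^\dagger/E_1$ is entire. An entire quotient of entire functions of exponential type has exponential type (Lindelöf's theorem; see Levin, 1996). Integration by parts gives

$$izE_3(z)=e^{izv_3}B(0)-B(v_3)+O\!\left(\frac{\max\{1,|e^{izv_3}|\}}{|\operatorname{Im}z|}\right),$$

and likewise for $E_3^\dagger$. So $G$ is bounded outside a horizontal strip. By the Phragmén–Lindelöf principle, a function of exponential type that is bounded on the edges of a strip is bounded inside it. Thus $G$ is constant.

By Equation A.6, $-itE_3\hat\nu$ is the observed characteristic function of group 3 minus $e^{itv_3}$ times that of group 2. Hence $E_3\hat\nu=E_3^\dagger\hat\nu^\dagger$. This gives $G=1$, $\nu=\nu^\dagger$, and $B=B^\dagger$ on $[v_1,v_3]$. Then (F2) identifies $\mu_0$, and Equation 7 identifies $\mu_v$ on $[v_1,v_3]$. The proof of Corollary 2(ii) applies with $[v_1,v_3]$ in place of $m(\mathcal X)$. $\square$

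**The sufficient conditions.** With no inertia and a common $\delta=\varepsilon(s_0-s_1)$,

$$(\log B)'(v)=\mathbb E\left[-(\log f_w)'(w)\mid -v<w<\delta-v\right].$$

This is strictly decreasing in $v$ when $f_w$ is strictly log-concave, which gives (i). If $f_w$ is real-analytic, so is $\sigma*f_w$. If that function vanishes on a half-line, it vanishes everywhere. The entire function $\hat\sigma$ is then zero near the origin, so $\sigma=0$. This gives (ii).

### A.7 Parametric Rates - Proof of Theorem 5

**Part I: the integrals.** Let $D(x)=|x-X_{i(x)}|$, with $D(x)=|I|$ if no observation lies in $I$. For some $c_0>0$, we have $\mathbb P(D(x)>h)\le e^{-c_0nh}$ for all $x\in I$ and $h>0$. So $\int_ID=O_p(1/n)$. Let $l_i$ be the length of the interval on which $i(x)=i$. The integral of $D$ over that interval is at least $l_i^2/4$, so $\sum_il_i^2=O_p(1/n)$.

For each $\chi$ that we use, $\mathbb E[|\chi(\tilde y)|^2\mid x]$ is bounded on $I$, because $|y|\le|v+w|$. Also, $\mathbb E[\chi(\tilde y)\mid x]$ is Lipschitz in $x$. For $e^{it\,\cdot}$, this follows from Equation 8, uniformly over $|t|\le1$. For the functions in Equation 11, it holds because at a kink $y$ is Lipschitz in $v$ and the conditional PDF of $U$ is bounded.

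Given the covariates, the estimator of $[\omega,\chi]$ therefore has bias $O(\int_ID)$ and variance $O(\sum_il_i^2)$. Its error is $O_p(n^{-1/2})$. Integrating the conditional mean squared error over $t$ gives the same rate for $a_{j,n}$ and $b_{j,n}$ in $L^2[-1,1]$.

**Part II: the slope.** By Equation 10, the functions $a_j-\beta b_j$ lie in a real vector space of dimension $J-1$. At a kink it is spanned by $it\hat\nu$, and at a notch by $it\hat\nu$ and $(e^{itg}-1)\hat\nu$. If the population regressors are linearly independent, the functions with $j\ge2$ span this space. Then

$$a_1=\beta b_1+\sum_{j\ge2}\rho_j(a_j-\beta b_j)$$

for some real $\rho_j$. The population regression fits exactly, its Gram matrix is nonsingular, and its coefficient on $b_1$ is $\beta$. Part I gives $\beta_n-\beta=O_p(n^{-1/2})$.

At a kink, linear independence is automatic. Let $\bar\mu_j=\int\omega_j(x)\mu_{m(x)}\,dx$. By Equation 10 and (F2), a nontrivial linear relation among $b_1,b_2,a_2$ would give a nontrivial relation

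$$\alpha_1\bar\mu_1+\alpha_2\bar\mu_2+\alpha_3\delta_0=0.$$

Both $\bar\mu_j$ have positive mass on each side of zero. One of them has strictly more mass below zero and strictly less above it. This forces $\alpha_1=\alpha_2=0$, and then $\alpha_3=0$. Part (i) of the theorem now follows from Equation 11.

**Part III: the elasticity at a notch.** Let $\vartheta=(\theta,g)$ be the true value. For a candidate $\vartheta'$, the population counterpart of the function in Equation 12 is

$$H(\vartheta')(t)=\beta\bar B\,\hat\nu(t)\operatorname{Im}\left[\psi_\vartheta(t)\psi_{\vartheta'}(-t)\right].$$

Clearly $H(\vartheta)=0$. If $H(\vartheta')=0$, then $\psi_\vartheta/\psi_{\vartheta'}$ is even near zero. It is constant by Lemma A.1, and it tends to one at infinity, so $\vartheta'=\vartheta$.

Next, suppose that the derivative of $H$ at $\vartheta$ vanishes in a direction $(d_1,d_2)$. Then

$$\operatorname{Im}\left[\psi_\vartheta(t)\left(d_1(e^{-itg}-1)-d_2\theta\,it\,e^{-itg}\right)\right]=0$$

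near zero, and hence for all real $t$ by analyticity. For large $t$, the left side is $d_2\theta t^2\sin(tg)+O(|t|)$, so $d_2=0$. It then equals $d_1t(1-\cos tg)$, so $d_1=0$.

Thus $H$ has a unique zero and an injective derivative there. By compactness, $\|H(\vartheta')\|\ge c_1|\vartheta'-\vartheta|$ for some $c_1>0$, where the norm is that of $L^2[-1,1]$. Let $H_n$ be the sample counterpart of $H$. Since $\vartheta_n$ minimizes $\|H_n\|$, Parts I and II give

$$c_1|\vartheta_n-\vartheta|\le\|H(\vartheta_n)\|\le2\sup_{\vartheta'}\|H_n(\vartheta')-H(\vartheta')\|=O_p(n^{-1/2}).$$

The elasticity is a smooth function of $g$, so $\varepsilon_n-\varepsilon=O_p(n^{-1/2})$. The rank condition was used only to estimate $\beta$. $\square$
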